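# Summation-by-Parts Difference Operators of Every Order on Cartesian Grids in Curved Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when a centered difference stencil on a Cartesian grid can be closed at a curved boundary so that summation by parts holds in all directions with one diagonal norm. The answer is an algebraic condition on the moments of the stencil. For the standard stencil of order $2p$ in two or more dimensions, the best boundary order is $p-1$, one less than in one dimension, and non-diagonal norms do not improve it. Closures of the best order are constructed on every bounded Lipschitz domain from weak derivatives on cut cells. They give explicit, energy-stable schemes of arbitrary order for symmetric hyperbolic systems in heterogeneous media. The time step can be any fixed fraction below one of the limit for the whole-space scheme, however the boundary cuts the grid. The error is of order $p$ in $L^2$ and of order $2p$ in smooth functionals.

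## 1. Introduction

We study finite difference methods for wave problems on a Cartesian grid that is not fitted to the domain. The model problem is to find $U=U(x,t)\in\mathbb R^N$, with given initial value, such that
$$
A_0\,\partial_tU+\sum_{i=1}^dA_i\,\partial_iU=F\quad\text{in }\Omega,\qquad (M-A_n)U=g\quad\text{on }\Gamma. \tag{1.1}
$$
Here $\Omega\subset\mathbb R^d$, $d\ge2$, is a bounded Lipschitz domain with boundary $\Gamma$ and outward normal $n$. The matrices $A_1,\dots,A_d$ are constant and symmetric, and $A_n=\sum_in_iA_i$. The material matrix $A_0(x)$ is symmetric and bounded, and is normalized so that $A_0\ge I$. Following Friedrichs [7], the boundary condition is described by a bounded operator $M$ on $[L^2(\Gamma)]^N$ with $\langle Mv,v\rangle_\Gamma\ge0$. The equations of acoustics, elastodynamics and electromagnetism have this form.

The energy estimate for (1.1) comes from integration by parts. A difference scheme inherits it if its operators satisfy the discrete counterpart, summation by parts (SBP), with the same norm in every direction. The question is whether a given interior stencil can be modified within $O(h)$ of a curved boundary so that this holds, and with what accuracy.

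In one dimension the subject is classical. In [13], Kreiss and Scherer introduced SBP operators with a diagonal norm, interior order $2p$ and boundary order $p$; see also Strand [18]. The limitation to order $p$ for diagonal norms is studied in [15]. In [3], Carpenter, Gottlieb and Abarbanel combined such operators with penalty terms for the boundary conditions. Tensor products extend the theory to boxes and to fitted curvilinear grids.

Less is known for unfitted grids. In [16], Mattsson and Almquist constructed high-order embedded boundary closures, with a stability proof in one dimension. Closures designed along grid lines were also developed by Sharan, Brady and Livescu [17]. The difficulty in several dimensions is that lines in different directions produce different norms. In [14], Law and Nave obtained up to fourth order at Maxwell interfaces, with numerical evidence of stability. Cut discontinuous Galerkin methods [9, 8] have stability proofs at high order, but they use a different scheme throughout the domain.

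The closest earlier work is that of Hicken, Yan and Kaur [10]. They assemble diagonal-norm SBP operators on point clouds from operators on cut cells, and look for positive weights by solving a global system of linear inequalities. Their operators are not required to reduce to a prescribed interior stencil. To our knowledge, it has been open whether the standard centered stencils have SBP closures of arbitrarily high order on curved domains, and whether such closures can retain the time step of the interior scheme.

Our starting point is the weak Galerkin method of C. Wang and J. Wang [20] for div-curl systems. There a function consists of an interior value and a single-valued face value. Derivatives are defined only through their action on polynomials, and a stabilizer controls what these weak derivatives do not see. We apply this idea with a grid function as the interior value and a quadrature rule in place of the cell integral. No local mass matrix is inverted, so the size and shape of a cut cell play no role.

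The goal of this paper is to prove the following.

1. On a $C^1$ domain, a stencil has a diagonal-norm closure of boundary order $q\ge1$ if and only if it has order at least $2q$ and its error term of order $2q$ is a gradient. This condition is sufficient on every Lipschitz domain.
2. For the standard stencil of order $2p$ on a $C^1$ domain, the best boundary order is exactly $p-1$, for diagonal and non-diagonal norms alike.
3. The resulting schemes for (1.1) are energy stable. With the classical Runge–Kutta methods of order three or four, they can be run at any prescribed fraction below one of the von Neumann limit.
4. For smooth solutions the error is $O(h^p)$ in $L^2$, and $O(h^{2p})$ in functionals whose dual solution is smooth.

The number of modified grid layers is independent of $h$. It grows with the order and as the time step approaches the limit. We do not optimize it, and we report no computations.

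Several tools are borrowed. Assembly from cell operators appears in [10], and our interpolant is that of Galerkin difference methods [2]. Extrapolation from interior unknowns is used in aggregated finite elements [1], and wide least-squares fits are a known source of positive quadrature weights [12]. The duality argument for functionals follows [11], and the use of the numerical range for Runge–Kutta methods follows [19].

Section 2 fixes notation, and Section 3 derives the necessary condition. Section 4 introduces weak derivatives on cut cells, from which Section 5 builds the closures. Section 6 presents the scheme and its stability. Sections 7 and 8 contain the error equations and the error estimates.

## 2. Notation and Preliminaries

Let $G=\Omega\cap h\mathbb Z^d$. For $u,v\in\mathbb R^G$ and a matrix $H$, set
$$
(u,v)_H=h^d\,v^THu,\qquad (u,v)_h=h^d\,v^Tu,\qquad\|u\|^2=(u,u)_h .
$$
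Functions are identified with their grid values where needed. The polynomials of total degree at most $q$ form the space $P_q$.

We use two standard properties of a bounded Lipschitz domain. They hold for $z\in\Gamma$ and $0<t\le r\le r_0$.

- **(G1)** The area of $\Gamma\cap B(z,r)$ is at most $Cr^{d-1}$. The points of $B(z,r)$ within distance $t$ of $\Gamma$ have volume at most $Ctr^{d-1}$.
- **(G2)** The set $\Omega\cap B(z,r)$ contains a ball of radius $r/C$.

A *centered stencil* is a family of operators
$$
(D_i^\circ u)_x=h^{-1}\sum_{j\in\mathbb Z^d}s^i_j\,u_{x+hj},\qquad s^i_{-j}=-s^i_j,\qquad i=1,\dots,d,
$$
with finitely many nonzero real coefficients. Its moments are the vector-valued homogeneous polynomials
$$
\mathbf m_k(\xi)=\Big(\sum_js^i_j\,(j\cdot\xi)^k\Big)_{i=1}^d .
$$
The even moments vanish. We always assume consistency, $\mathbf m_1(\xi)=\xi$. The stencil has *order $2p$* if $\mathbf m_k=0$ for $2\le k\le2p$.

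The *standard stencil* of order $2p$ uses $p$ points on either side along the $i$th axis. Applying it to $x_i\prod_{k=1}^p(x_i^2-k^2)$, with $h=1$, gives
$$
\mathbf m_{2p+1}(\xi)=(-1)^{p+1}(p!)^2\,\big(\xi_1^{2p+1},\dots,\xi_d^{2p+1}\big). \tag{2.1}
$$

A linear map acting on grid functions is *$K$-local* if its value at each point is a combination of the grid values within distance $Kh$, with coefficients bounded by $K$.

**Definition 2.1.** A *closure of order $q$* of a centered stencil consists, for all small $h$, of a symmetric positive definite matrix $H$, matrices $D_1,\dots,D_d$, and a linear trace map $R:\mathbb R^G\to L^\infty(\Gamma)$. They must satisfy the following, with $K$ independent of $h$.

- **(S1)** $(D_iu,v)_H+(u,D_iv)_H=\int_\Gamma Ru\,Rv\,n_i$ for all $u,v$ and $i$.
- **(S2)** $D_iu=\partial_iu$ on $G$ and $Ru=u$ on $\Gamma$ for all $u\in P_q$.
- **(S3)** $H$, $hD_i$ and $R$ are $K$-local.
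- **(S4)** At distance more than $Kh$ from $\Gamma$, the rows of $H$ and $D_i$ are those of $I$ and $D_i^\circ$.

The closure is *diagonal* if $H$ is diagonal.

We take $K$ at least as large as the radius of the stencil. For $q\ge1$, the decisive condition will be
$$
\mathbf m_k=0\quad(2\le k\le2q),\qquad \mathbf m_{2q+1}(\xi)=\omega(\xi)\,\xi\quad\text{for a scalar polynomial }\omega. \tag{2.2}
$$

In Sections 3–5, except in the statement of Theorem 5.2, we dilate by $1/h$. The grid becomes $\mathbb Z^d$, the operator $hD_i$ is written $D_i$, and $\Omega$, $\Gamma$ denote the dilated sets. Properties (G1) and (G2) then hold for $r\le r_0/h$ with the same constant.

Let $\delta_k$ be the undivided forward difference in direction $k$. A *difference of order $r$* is a constant multiple of a translate of $\delta^\alpha$ with $|\alpha|=r$. Its transpose is again a difference of order $r$.

## 3. A Necessary Condition

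In this section $\Omega$ is of class $C^1$, and a closure of order $q\ge1$ is given. We compute the discrete energy flux of polynomials through a plane just inside the boundary.

Let $\nu$ be a unit vector that is not parallel to a nonzero vector of $\mathbb Z^d$. Let $z\in\Gamma$ minimize $\nu\cdot x$ over $\overline\Omega$, so that $\nu$ is the inward normal at $z$. Write
$$
x-z=\rho(x)\,\nu+x',\qquad x'\perp\nu .
$$
Choose a smooth function $\theta$ on $\mathbb R$ that equals $1$ for $t\le3K+2$ and $0$ for $t\ge3K+3$. Choose $\psi\in C_c^\infty(\nu^\perp)$ with integral one. For $\Lambda\ge1$ put
$$
\phi(x)=\theta(\rho(x))\,\psi(x'/\Lambda).
$$
For a fixed vector $e$, let $D_e=\sum_ie_iD_i$ and
$$
X_{a,b}=(D_e\rho^a,\phi\rho^b)_H+(D_e\rho^b,\phi\rho^a)_H .
$$

**Lemma 3.1.** *Let $0\le a,b\le q$ and $a+b=2r\ge2$. Then*
$$
\Lambda^{1-d}X_{a,b}\ \longrightarrow\ -(e\cdot\nu)\int\theta'(t)\,t^{2r}\,dt+(-1)^a\frac{a!\,b!}{(2r+1)!}\;e\cdot\mathbf m_{2r+1}(\nu), \tag{3.1}
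$$
*in the sense that $\lim_{\Lambda\to\infty}\limsup_{h\to0}$ of the absolute difference is zero.*

*Proof.* Put $u=\rho^a$ and $v=\rho^b$. Only points with $|x'|\le C\Lambda$ and $0\le\rho\le C$ contribute to $X_{a,b}$. There are $O(\Lambda^{d-1})$ of them, and $u,v$ are bounded there. For fixed $\Lambda$ and $h\to0$, the boundary in this region is a graph tending to $\{\rho=0\}$ in $C^1$, and $\Omega$ lies above it.

Let $S$ be the skew part of $HD_e$. It has bounded entries and couples points at distance at most $2K$. By (S1),
$$
X_{a,b}=\frac12\sum_{x,y}S_{xy}(\phi_x-\phi_y)(v_xu_y+u_xv_y)+\frac12\int_\Gamma(e\cdot n)\big(Ru\,R(\phi v)+Rv\,R(\phi u)\big). \tag{3.2}
$$
Over the stencil of $R$, the function $\phi$ varies by $O(1/\Lambda)$. By (S2), the boundary term is therefore
$$
\int_\Gamma(e\cdot n)\,\phi\,\rho^{2r}+O(\Lambda^{d-2}),
$$
and this integral tends to zero with $h$.

In the sum in (3.2) we may replace $\phi_x-\phi_y$ by $\big(\theta(\rho(x))-\theta(\rho(y))\big)\psi(x'/\Lambda)$, at a cost of $O(\Lambda^{d-2})$. The new factor vanishes unless $\rho(x)>K+1$. For such $x$, (S1), (S3) and (S4) give $S_{x,x+j}=s_j:=\sum_ie_is^i_j$. Set
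$$
c_j=\nu\cdot j,\qquad g_j(t)=t^b(t+c_j)^a+t^a(t+c_j)^b,
$$
$$
f(t)=\frac12\sum_js_j\big(\theta(t)-\theta(t+c_j)\big)g_j(t).
$$
The function $f$ is smooth and compactly supported in $t>K+1$. The sum in (3.2) thus equals $\sum_{x\in\mathbb Z^d}f(\rho(x))\psi(x'/\Lambda)+O(\Lambda^{d-2})$. Poisson summation gives
$$
\Lambda^{1-d}\sum_{x\in\mathbb Z^d}f(\rho(x))\,\psi(x'/\Lambda)=\sum_{k\in\mathbb Z^d}\exp(-2\pi\mathrm i\,k\cdot z)\,\hat f(k\cdot\nu)\,\hat\psi(\Lambda k'),
$$
where $k'$ is the projection of $k$ onto $\nu^\perp$. By the choice of $\nu$, we have $k'\ne0$ for $k\ne0$. By dominated convergence, the right-hand side tends to $\int f$ as $\Lambda\to\infty$, uniformly in $z$.

It remains to compute this integral. By Fubini's theorem,
$$
\int f=-\int\theta'(t)\,\Phi(t)\,dt,\qquad\Phi(t)=\frac12\sum_js_j\int_{t-c_j}^tg_j .
$$
Since $g_j(t-c_j)=g_{-j}(t)$ and $s$ is odd, $\Phi'=\sum_js_jg_j$. The interior stencil is exact on $P_q$, so $\Phi'(t)=(e\cdot\nu)(t^{2r})'$. Finally,
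$$
\int_{-c}^0t^b(t+c)^a\,dt=(-1)^b\frac{a!\,b!}{(2r+1)!}\,c^{2r+1},
$$
and $a,b$ have the same parity. Hence $\Phi(0)$ is the last term in (3.1). Since $-\int\theta'=1$, the lemma follows. ∎

**Theorem 3.2.** *Suppose that a centered stencil has a closure of order $q\ge1$ on a bounded $C^1$ domain. Then $\mathbf m_{2q+1}(\xi)=\omega(\xi)\xi$ for a polynomial $\omega$. If the closure is diagonal, all of (2.2) holds.*

*Proof.* Take $e\perp\nu$. Then $D_e\rho^q=0$ by (S2), so $X_{q,q}=0$. Lemma 3.1 gives $e\cdot\mathbf m_{2q+1}(\nu)=0$. The admissible vectors $\nu$ are dense in the sphere, so $\mathbf m_{2q+1}(\xi)$ is parallel to $\xi$ for all $\xi$. Its components satisfy $\xi_1m^i=\xi_im^1$. Hence $\xi_1$ divides $m^1$, and we take $\omega=m^1/\xi_1$.

If $H$ is diagonal, then for every $e$,
$$
X_{a,b}=\sum_xH_{xx}\,\phi_x\;e\cdot\nabla(\rho^{a+b})(x),
$$
which depends on $a,b$ only through $a+b$. For $1\le r\le q-1$, compare $(a,b)=(r,r)$ with $(r+1,r-1)$. The coefficients of $e\cdot\mathbf m_{2r+1}(\nu)$ in (3.1) have opposite signs. Thus $\mathbf m_{2r+1}(\nu)=0$, and by density $\mathbf m_{2r+1}=0$. ∎

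By (2.1), the standard stencil of order $2p$ violates the first conclusion for $q=p$. Its moment $\mathbf m_{2p+1}(\nu)$ is parallel to $\nu$ only when the nonzero components of $\nu$ have equal modulus. This is why the obstruction is not seen on boxes aligned with the grid.

## 4. Weak Differential Operators on Cut Cells

From now on $\Omega$ is only Lipschitz. In this section grid functions are defined on all of $\mathbb Z^d$, and quadrature weights may have either sign. Section 5 removes the exterior values and makes the weights positive.

### 4.1. Weak derivatives

Fix an integer $\ell\ge1$ and a homogeneous polynomial $\beta$ of degree $2\ell$, possibly zero. On each cube $z+[0,1]^d$, $z\in\mathbb Z^d$, let $\mathcal Iu$ be the tensor-product Lagrange interpolant of $u$ at the nodes $z+\{-\ell,\dots,\ell+1\}^d$. The operator $\mathcal I$ is a tensor product of continuous one-dimensional interpolants. Thus $\mathcal Iu$ is continuous on $\mathbb R^d$, and $\mathcal I$ reproduces $P_{2\ell+1}$.

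The *cells* are the nonempty sets $T=\Omega\cap(z+(0,1)^d)$. Let $\mathcal N$ be the set of the corresponding points $z$. For each cell we define:

- the face value $u_b=\mathcal Iu|_{\partial T}$, which is single-valued;
- the polynomial $u_T\in P_\ell$, the $L^2$ projection of $\mathcal Iu$ over the whole cube;
- the quadrature rule $H_T(f)=\int_T(1+\beta(\partial))\,\mathcal If$, which is exact on $P_{2\ell-1}$.

All integrands over $\partial T$ below are traces of polynomials on the cube. We read $\int_{\partial T}f\,n_i$ as $\int_T\partial_if$, so no regularity of $\partial T$ is required.

The weak derivative of the pair $\{u,u_b\}$ is the functional
$$
\langle\partial_{w,i}u,\varphi\rangle_T=-H_T(u\,\partial_i\varphi)+\int_{\partial T}u_b\,\varphi\,n_i,\qquad\varphi\in P_\ell .
$$
We extend it to arbitrary grid test functions by
$$
Q_T^i(u,v)=\langle\partial_{w,i}u,v_T\rangle_T+H_T\big((v-v_T)\,\partial_iu_T\big)+\frac12\int_{\partial T}(u_b-u_T)(v_b-v_T)\,n_i . \tag{4.1}
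$$
The coefficients of $H_T$ and $Q_T^i$ are integrals of fixed polynomials over a subset of a unit cube. They are therefore bounded independently of the cut.

**Lemma 4.1.** *For all grid functions $u$ and $v$,*
$$
Q_T^i(u,v)+Q_T^i(v,u)=\int_{\partial T}u_bv_b\,n_i . \tag{4.2}
$$
*If $u\in P_\ell$, then*
$$
Q_T^i(u,v)=H_T(v\,\partial_iu). \tag{4.3}
$$

*Proof.* On the left of (4.2), the quadrature terms add up to
$$
-H_T\big(\partial_i(u_Tv_T)\big)=-\int_{\partial T}u_Tv_T\,n_i .
$$
The boundary terms add up to $\int_{\partial T}(u_bv_b+u_Tv_T)n_i$. This proves (4.2).

For $u\in P_\ell$ we have $u_T=u$ and $u_b=u$. The last term of (4.1) vanishes. The first equals
$$
-H_T(u\,\partial_iv_T)+H_T\big(\partial_i(uv_T)\big)=H_T(v_T\,\partial_iu).
$$
Adding the second term gives (4.3). ∎

### 4.2. The assembled stencil

Sum the forms (4.1) over all full cubes of $\mathbb R^d$, for finitely supported $u$ and $v$. The result is translation invariant, and it is skew by (4.2). It therefore defines a centered stencil $\tilde s$. The assembled quadrature weights equal one, because $H_T(1)=1$ on a full cube.

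**Lemma 4.2.** *The moments of $\tilde s$ satisfy $\tilde{\mathbf m}_1(\xi)=\xi$, $\tilde{\mathbf m}_k=0$ for $2\le k\le2\ell$, and*
$$
\tilde{\mathbf m}_{2\ell+1}(\xi)=c_\ell\,\beta(\xi)\,\xi,\qquad c_\ell=(-1)^{\ell+1}(2\ell+1)!\binom{2\ell}{\ell}.
$$

*Proof.* Fix a full cube $T$ and write $Q_T^i(u,v)=\sum Q_{xy}v_xu_y$. Then $\tilde s^i_j=\sum_xQ_{x,x+j}$. With $\rho(x)=\xi\cdot x$ and $1\le k\le2\ell+1$,
$$
\tilde m^i_k(\xi)=\sum_{x,y}Q_{xy}\big(\rho(y)-\rho(x)\big)^k=\sum_{a=0}^k(-1)^{k-a}\binom ka Q_T^i(\rho^a,\rho^{k-a}).
$$
Let $I=H_T(\rho^{k-1})$ and $\tau=I-\int_T\rho^{k-1}$. Then $\tau=0$ for $k\le2\ell$, and $\tau=(2\ell)!\,\beta(\xi)$ for $k=2\ell+1$.

For $a\le\ell$, (4.3) gives $Q_T^i(\rho^a,\rho^{k-a})=a\xi_iI$. For $a>\ell$ we have $k-a\le\ell$, and (4.2), (4.3) give
$$
Q_T^i(\rho^a,\rho^{k-a})=k\xi_i(I-\tau)-(k-a)\xi_iI=a\xi_iI-k\xi_i\tau .
$$
The sum $\sum_a(-1)^{k-a}\binom ka a$ is $1$ for $k=1$ and $0$ for $k\ge2$. For $k=2\ell+1$,
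$$
\sum_{a>\ell}(-1)^{k-a}\binom ka=\sum_{b=0}^\ell(-1)^b\binom{2\ell+1}b=(-1)^\ell\binom{2\ell}\ell .
$$
These identities give the stated moments. ∎

### 4.3. Matching a prescribed stencil

We use two choices of parameters.

- **Case A.** The stencil $s$ satisfies (2.2) for some $q\ge1$. Take $\ell=q$ and $\beta=\omega/c_\ell$.
- **Case B.** The stencil $s$ has order $2p$, $p\ge1$. Take $q=p-1$, $\ell=2p$ and $\beta=0$.

Case A gives the classification. Case B has additional accuracy, which is used in Section 8.

**Lemma 4.3.** *In both cases, for each $i$, the operator with stencil $s^i-\tilde s^i$ is a finite sum $\sum_\kappa\Delta_\kappa^T\Delta_\kappa'$. Here each $\Delta_\kappa$ is a difference of order $q+1$, and each $\Delta'_\kappa$ is a difference of order $q+2$.*

*Proof.* By Lemma 4.2, the moments of $s$ and $\tilde s$ agree up to order $2q+1$. Those of order $2q+2$ vanish by oddness. Hence the Laurent polynomial $\sum_j(s^i_j-\tilde s^i_j)\zeta^j$ vanishes at $\zeta=(1,\dots,1)$, together with its derivatives up to order $2q+2$.

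Multiply it by a monomial to clear negative powers, and expand about this point. Every term contains a factor $(\zeta-1)^\alpha$ with $|\alpha|=2q+3$. So the operator is a sum of differences of order $2q+3$, and each of these factors as required. ∎

Define the skew form
$$
Z_i(u,v)=\frac12\sum_{z\in\mathcal N}\sum_\kappa\big[(\Delta'_\kappa u)_z(\Delta_\kappa v)_z-(\Delta'_\kappa v)_z(\Delta_\kappa u)_z\big]. \tag{4.4}
$$
It vanishes when $u\in P_q$. If $\mathcal N$ were all of $\mathbb Z^d$, its stencil would be $s^i-\tilde s^i$, since that stencil is odd.

Define forms $\widehat Q_i$ and weights $\widehat w_x$ by
$$
\widehat Q_i=\sum_TQ_T^i+Z_i,\qquad\sum_x\widehat w_xf_x=\sum_TH_T(f).
$$
Lemma 4.1 and the divergence theorem on $\Omega$ give
$$
\widehat Q_i(u,v)+\widehat Q_i(v,u)=\int_\Gamma\mathcal Iu\,\mathcal Iv\,n_i, \tag{4.5}
$$
$$
\widehat Q_i(u,v)=\sum_x\widehat w_x\,v_x\,\partial_iu(x)+Z_i(u,v)\qquad(u\in P_\ell). \tag{4.6}
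$$
At interior points beyond a fixed distance from $\Gamma$, we have $\widehat w_x=1$, and the row and column of $\widehat Q_i$ are those of $D_i^\circ$. At exterior points beyond that distance, the weight, row and column vanish.

## 5. Existence of Closures

For $u,v\in\mathbb R^G$ let $S_i^\circ(u,v)=\sum_{x,y\in G}s^i_{y-x}v_xu_y$. This is the interior stencil truncated to $G$, and it is skew. Define the defects
$$
Y_i=\widehat Q_i-S_i^\circ,\qquad\eta_x=\widehat w_x-\mathbf 1_G(x).
$$
Let $\mathcal B$ be the set of points of $\mathbb Z^d$ within distance $K_0$ of $\Gamma$. Here $K_0$ is a sufficiently large multiple of the widths of the stencils in Section 4, and it depends only on $d$, $\ell$ and $s$.

Then $\eta$ is bounded and supported in $\mathcal B$. The form $Y_i$ and the trace $\mathcal Iu|_\Gamma$ use only values on $\mathcal B$, and $Z_i$ uses only values on $G\cup\mathcal B$. The matrix of $Y_i$ has bounded entries and a bounded number of them in each row and column, so it is bounded on square-summable sequences.

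The defects occupy a layer of width $O(1)$. We now spread them over a layer of width $O(L)$, where $L$ is a large integer. In this section $C$ is independent of both $h$ and $L$.

### 5.1. Extrapolation from interior blocks

Let $L\ge L_0$ and $Lh\le c$, with $L_0$ large and $c$ small. By (G2), for each $x\in\mathcal B$ there is a block $\mathcal C_x\subset G$, a translate of $\{1,\dots,L\}^d$, contained in $B(x,C_1L)$. For $k\le2\ell$, let $\Pi_x^kf\in P_k$ be the least-squares fit to $f$ on $\mathcal C_x$. Put
$$
\operatorname{av}_x(f)=L^{-d}\sum_{y\in\mathcal C_x}|f_y| .
$$

**Lemma 5.1.** *For $|y-x|\le C_1L$,*
$$
|\Pi_x^kf(y)|+|\nabla\Pi_x^kf(y)|\le C\operatorname{av}_x(f). \tag{5.1}
$$
*Each grid point lies in $\mathcal C_x$ for at most $CL^{d-1}$ points $x\in\mathcal B$, and*
$$
\sum_{x\in\mathcal B}\operatorname{av}_x(f)^2\le CL^{-1}\sum_{y\in G}f_y^2 . \tag{5.2}
$$

*Proof.* Scale the block to the unit cube. The Gram matrices of the monomials for the normalized counting measure converge, as $L\to\infty$, to the Gram matrix for Lebesgue measure. Their inverses are therefore bounded for $L\ge L_0$. The coefficients of the fit in the scaled variables are then at most $C\operatorname{av}_x(f)$, which gives (5.1).

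By (G1), a ball of radius $C_1L$ contains at most $CL^{d-1}$ points of $\mathcal B$. This is the overlap bound. Combining it with $\operatorname{av}_x(f)^2\le L^{-d}\sum_{\mathcal C_x}f_y^2$ gives (5.2). ∎

Define the extrapolation
$$
(\mathcal Xf)_x=(\Pi_x^{2\ell}f)(x)=\sum_{y\in\mathcal C_x}\lambda_{xy}f_y,\qquad x\in\mathcal B .
$$
It reproduces $P_{2\ell}$, and $|\lambda_{xy}|\le CL^{-d}$. Set $\lambda_{xy}=0$ for $y\notin\mathcal C_x$.

For $u\in\mathbb R^G$, let $\bar u$ equal $u$ on $G$, equal $\mathcal Xu$ on $\mathcal B\setminus G$, and vanish elsewhere. Lemma 5.1 gives, in Euclidean norms,
$$
\|\mathcal Xu\|\le CL^{-1/2}\|u\|,\qquad\|\bar u\|\le C\|u\| . \tag{5.3}
$$

### 5.2. The closure

Define a diagonal matrix $H$ and a trace $R$ by
$$
H_{yy}=1+\sum_{x\in\mathcal B}\eta_x\lambda_{xy},\qquad Ru=\mathcal I(\mathcal Xu)|_\Gamma . \tag{5.4}
$$
The change of weights is accounted for by the form
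$$
b_i(u,v)=\sum_{x\in\mathcal B}\eta_x\Big[\sum_{y\in\mathcal C_x}\lambda_{xy}\,v_y\,(\partial_i\Pi_x^\ell u)(y)-\bar v_x\,(\partial_i\Pi_x^\ell u)(x)\Big].
$$
Finally, define $D_i$ by
$$
(D_iu,v)_H=S_i^\circ(u,v)+Y_i(\mathcal Xu,\bar v)-Y_i(\mathcal Xv,\bar u-\mathcal Xu)+b_i(u,v)-b_i(v,u). \tag{5.5}
$$

**Theorem 5.2.** *Let $\Omega$ be a bounded Lipschitz domain, and assume Case A or Case B. There are constants $L_0,c,C$ such that, for each $L\ge L_0$ and $h\le c/L$, formulas (5.4)–(5.5) define a diagonal closure of order $q$. It differs from the interior scheme only within distance $CLh$ of $\Gamma$. In the original variables,*
$$
|H_{xx}-1|\le\frac CL,\qquad\|Ru\|^2_{L^2(\Gamma)}\le\frac C{Lh}\|u\|^2, \tag{5.6}
$$
$$
\big|(D_iu,v)_H-(D_i^\circ u,v)_h\big|\le\frac C{\sqrt L\,h}\,\|u\|\,\|v\| . \tag{5.7}
$$
*In (5.7), $D_i^\circ$ acts on the extension of $u$ by zero.*

*Proof.* We work in the dilated variables. The overlap bound gives $|H_{yy}-1|\le CL^{d-1}L^{-d}$. Thus $H$ is positive definite for large $L$, and $D_i$ is well defined. Properties (S3) and (S4) follow from the construction.

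To verify (S1), write the two $Y_i$ terms in (5.5) as
$$
Y_i(\mathcal Xu,\mathcal Xv)+\big[Y_i(\mathcal Xu,\bar v-\mathcal Xv)-Y_i(\mathcal Xv,\bar u-\mathcal Xu)\big].
$$
The bracket is skew, as are the remaining terms of (5.5). By (4.5),
$$
Y_i(\mathcal Xu,\mathcal Xv)+Y_i(\mathcal Xv,\mathcal Xu)=\int_\Gamma Ru\,Rv\,n_i .
$$
This proves (S1).

Next let $u\in P_\ell$. Then $\bar u=\mathcal Xu=u$ on $\mathcal B$, and $Ru=u$. For any $v$, the product $u\,\partial_i\Pi_x^\ell v$ lies in $P_{2\ell}$ and is reproduced by $\mathcal X$. Hence $b_i(v,u)=0$. Since $\Pi_x^\ell u=u$, we also have
$$
b_i(u,v)=(\partial_iu,v)_H-\sum_x\widehat w_x\,\bar v_x\,\partial_iu(x).
$$
Formula (5.5) reduces to $\widehat Q_i(u,\bar v)+b_i(u,v)$. Using (4.6), we obtain
$$
(D_iu,v)_H=(\partial_iu,v)_H+Z_i(\bar u,\bar v)\qquad(u\in P_\ell). \tag{5.8}
$$
The last term vanishes for $u\in P_q$, which proves (S2).

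By (5.1),
$$
|b_i(u,v)|\le C\sum_{x\in\mathcal B}\operatorname{av}_x(u)\big(\operatorname{av}_x(v)+|\bar v_x|\big).
$$
By (5.2) and (5.3), this is at most $CL^{-1/2}\|u\|\|v\|$. Each $Y_i$ term in (5.5) has $\mathcal Xu$ or $\mathcal Xv$ as an argument, so it obeys the same bound. Also, (G1) gives $\|Ru\|_{L^2(\Gamma)}\le C\|\mathcal Xu\|$. Undoing the dilation yields (5.6) and (5.7). ∎

**Corollary 5.3.** *Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded $C^1$ domain.*

1. *A centered stencil has a diagonal closure of order $q\ge1$ if and only if (2.2) holds.*
2. *The standard stencil of order $2p$ has a diagonal closure of order $p-1$. It has no closure of order $p$, diagonal or not.*

*Proof.* Combine Theorems 3.2 and 5.2 with (2.1). ∎

For example, the standard second-order stencil has no closure that is exact on linear functions in a disk. If it is averaged in the transverse direction with weights $(1,4,1)/6$, then $\mathbf m_3(\xi)=|\xi|^2\xi$, and such a closure exists.

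## 6. Discretization and Stability

We return to the original variables. From here on the stencil has order $2p$, and we use the closure of Case B, applied to each component of a vector.

To include material interfaces, we allow $\Omega$ to be a finite union of disjoint Lipschitz domains, which may touch. The construction is carried out in each of them. The set $\Gamma$ is then the disjoint union of their boundaries, so an interface carries two traces.

Introduce the stabilizer
$$
J(u,v)=h^{d-1}\sum_{|\alpha|=p}\ \sum_z(\delta^\alpha\bar u)_z\cdot(\delta^\alpha\bar v)_z,\qquad|v|_J^2=J(v,v),
$$
where $z$ runs over the points at which $\delta^\alpha$ uses only values in $\mathcal B$. By (5.3), with $C$ independent of $L$,
$$
|v|_J^2\le Ch^{-1}\|v\|^2 . \tag{6.1}
$$
For a parameter $\gamma\ge0$, let
$$
a(u,v)=\sum_i(A_iD_iu,v)_H+\frac12\langle(M-A_n)Ru,Rv\rangle_\Gamma+\gamma J(u,v).
$$

**Algorithm 1.** Find $u(t)\in(\mathbb R^N)^G$ with $u(0)=U(0)|_G$ such that
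$$
(A_0\dot u,v)_H+a(u,v)=(F,v)_H+\frac12\langle g,Rv\rangle_\Gamma\qquad\text{for all }v. \tag{6.2}
$$

Since $H$ is diagonal, computing $\dot u$ requires only the pointwise inverses of $A_0$. Away from $\Gamma$, the scheme is $A_0\dot u+\sum_iA_iD_i^\circ u=F$. Write $\|u\|_*^2=(A_0u,u)_H$.

**Theorem 6.1.** *If $F=0$ and $g=0$, then*
$$
\frac d{dt}\|u\|_*^2=-\langle MRu,Ru\rangle_\Gamma-2\gamma|u|_J^2\le0 .
$$

*Proof.* By (S1) and the symmetry of the $A_i$, we have $\sum_i(A_iD_iv,v)_H=\frac12\langle A_nRv,Rv\rangle_\Gamma$. Hence
$$
a(v,v)=\frac12\langle MRv,Rv\rangle_\Gamma+\gamma|v|_J^2 . \tag{6.3}
$$
The matrices $H$ and $A_0$ commute, so $(A_0\cdot,\cdot)_H$ is an inner product. Take $v=u$ in (6.2). ∎

For Maxwell's equations, $U=(\mathbf E,\mathbf H)$, $A_0=\operatorname{diag}(\varepsilon,\mu)$ and $A_nU=(-n\times\mathbf H,\ n\times\mathbf E)$. A perfect conductor corresponds to $MU=(-n\times\mathbf H,\ -n\times\mathbf E)$. Tangential continuity across an interface with sides $\pm$ corresponds to $(MU)^\pm=A_{n^\pm}U^\mp$. Both operators are skew, so the scheme with $\gamma=0$ conserves energy exactly.

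We now discretize in time. Let
$$
\sigma_*=\max_{\xi\in\mathbb R^d}\Big\|\sum_iA_i\sum_js^i_j\sin(j\cdot\xi)\Big\| ,
$$
where the norm is the spectral norm. Consider the classical Runge–Kutta methods of order three and four, and put $y_*=\sqrt3$ and $y_*=2\sqrt2$, respectively. For $A_0=I$, the von Neumann condition for the scheme on the whole grid is $\Delta t\,\sigma_*\le y_*h$.

We use the theorem of Crouzeix and Palencia [5], which sharpens that of Crouzeix [4]. For a matrix $B$ and a polynomial $f$, it states that $\|f(B)\|$ is at most $1+\sqrt2$ times the maximum of $|f|$ on the numerical range of $B$.

**Theorem 6.2.** *Let $\lambda>0$ satisfy $\lambda\sigma_*<y_*$. There are $L_1$ and $\gamma_1>0$ with the following property. If $L\ge L_1$, $0\le\gamma\le\gamma_1$, $h\le c/L$ and $\Delta t\le\lambda h$, then the Runge–Kutta iterates for (6.2) with $F=0$, $g=0$ satisfy*
$$
\|u^k\|_*\le(1+\sqrt2)\,\|u^0\|_*\qquad\text{for all }k\ge0 .
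$$

*Proof.* Let $\varphi$ be the stability polynomial, and fix $y_0\in(\lambda\sigma_*,y_*)$. For the two methods,
$$
|\varphi(\mathrm iy)|^2=1-\frac{y^4}{12}+\frac{y^6}{36}\qquad\text{and}\qquad|\varphi(\mathrm iy)|^2=1-\frac{y^6}{72}+\frac{y^8}{576}.
$$
Thus $|\varphi(\mathrm iy)|<1$ for $0<|y|\le y_0$. Near the origin, $|\varphi(x+\mathrm iy)|^2$ increases with $x$. By compactness there is $x_0>0$ such that $|\varphi|\le1$ on the rectangle $[-x_0,0]+\mathrm i[-y_0,y_0]$.

Write the scheme as $\dot u=-\mathcal Lu$, and extend all forms sesquilinearly. In the inner product of $\|\cdot\|_*$, the numerical range of $\mathcal L$ consists of the numbers $a(v,v)/\|v\|_*^2$. Their real parts are nonnegative by (6.3). By (5.6), (5.7) and (6.1),
$$
\Big|a(v,v)-\sum_i(A_iD_i^\circ v,v)_h\Big|\le C(L^{-1/2}+\gamma)\,h^{-1}\|v\|^2,\qquad\|v\|_*^2\ge(1-C/L)\|v\|^2 .
$$
Apply Parseval's identity to the zero extension of $v$ from each subdomain. It shows that the subtracted sum is purely imaginary, with modulus at most $\sigma_*h^{-1}\|v\|^2$.

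For large $L$ and small $\gamma$, the numerical range of $-\Delta t\,\mathcal L$ therefore lies in the rectangle. Apply the Crouzeix–Palencia theorem with $f=\varphi^k$. ∎

## 7. Error Equations

Fix $L$, $\gamma$ and a final time $t_*$. We call a function *smooth* if, on each subdomain, it is the restriction of a $C^{2p+1}$ function on $\mathbb R^d\times[0,t_*]$. The dual problem of (1.1) is
$$
A_0\,\partial_tV+\sum_iA_i\,\partial_iV=0\quad\text{in }\Omega,\qquad(M^*+A_n)V=0\quad\text{on }\Gamma . \tag{7.1}
$$
For smooth $U$ and $V$, define the residuals
$$
r_U(v)=\sum_i\big(A_i(D_iU-\partial_iU),v\big)_H+\frac12\langle(M-A_n)(RU-U),Rv\rangle_\Gamma+\gamma J(U,v),
$$
$$
r^*_V(v)=-\sum_i\big(A_i(D_iV-\partial_iV),v\big)_H+\frac12\langle(M^*+A_n)(RV-V),Rv\rangle_\Gamma+\gamma J(V,v).
$$

**Lemma 7.1.** *Let $U$ be a smooth solution of (1.1), let $u$ solve (6.2), and put $e=U|_G-u$. Then $e(0)=0$ and*
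$$
(A_0\dot e,v)_H+a(e,v)=r_U(v)\qquad\text{for all }v. \tag{7.2}
$$
*If $V$ is a smooth solution of (7.1), then*
$$
\frac d{dt}(A_0e,V)_H=r_U(V)-r_V^*(e). \tag{7.3}
$$

*Proof.* Insert $U$ in the left-hand side of (6.2), use (1.1), and subtract (6.2). This gives (7.2).

By (S1),
$$
a(e,V)=-\sum_i(e,A_iD_iV)_H+\frac12\langle Re,(M^*+A_n)RV\rangle_\Gamma+\gamma J(e,V).
$$
By (7.1), this equals $(e,A_0\dot V)_H+r_V^*(e)$. Taking $v=V$ in (7.2) now gives (7.3). ∎

## 8. Error Analysis

In this section, $\lesssim$ hides constants that may depend on the domain, the coefficients, the stencil, $L$, $\gamma$, $t_*$ and the $C^{2p+1}$ norms of the smooth functions involved. They do not depend on $h$ or on how $\Gamma$ cuts the grid.

### 8.1. Some consistency estimates

The pointwise error of $D_i$ near $\Gamma$ is $O(h^{p-1})$. Used directly, this gives order $p-\frac12$ in $L^2$. The next lemma shows that the stabilizer controls the leading part of this error.

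**Lemma 8.1.** *For smooth $U,V$ and every grid function $v$,*
$$
|r_U(v)|+|r_V^*(v)|\lesssim h^p\big(\|v\|+|v|_J\big),\qquad|r_U(V)|\lesssim h^{2p}. \tag{8.1}
$$

*Proof.* The maps $R$ and $u\mapsto\bar u$ are local and reproduce $P_{2p}$. By Taylor's theorem, $RU-U=O(h^{2p+1})$ on $\Gamma$, and $\bar U-U=O(h^{2p+1})$ on $G\cup\mathcal B$. By (5.6), the boundary term of $r_U(v)$ is $O(h^{2p})\|v\|$.

The sum defining $J$ has $O(h^{1-d})$ terms, and $\delta^\alpha\bar U=O(h^p)$ for $|\alpha|=p$. Hence $|U|_J\lesssim h^p$, and likewise $|V|_J\lesssim h^p$. The stabilizer terms therefore satisfy both bounds in (8.1).

For the remaining term it suffices to consider scalar functions. Define $D_i'$ by
$$
(D_i'u,v)_H=(D_iu,v)_H-h^{d-1}Z_i(\bar u,\bar v).
$$
The operator $hD_i'$ is local, and $D_i'$ is exact on $P_{2p}$ by (5.8). Hence $D_i'U-\partial_iU=O(h^{2p})$ at every grid point. Replacing $\bar U$ by $U$, we obtain
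$$
(D_iU-\partial_iU,v)_H=h^{d-1}Z_i(U,\bar v)+O(h^{2p})\|v\| . \tag{8.2}
$$

In (4.4), the differences now have orders $p$ and $p+1$. For $v=V$, each of the $O(h^{-d})$ terms is $O(h^{2p+1})$. This proves the second bound in (8.1).

For general $v$, let $\chi$ be the indicator function of $\mathcal N$. Let $\Delta$ and $\Delta'$ be differences of orders $p$ and $p+1$. The function $\Delta^T(\chi\,\Delta'U)$ is $O(h^{2p+1})$ wherever $\chi$ is constant on the stencil. At the other $O(h^{1-d})$ points it is $O(h^{p+1})$. By the Cauchy–Schwarz inequality and (5.3),
$$
h^{d-1}\Big|\sum_z\chi_z(\Delta'U)_z(\Delta\bar v)_z\Big|=h^{d-1}\Big|\sum_z\bar v_z\,\big(\Delta^T(\chi\,\Delta'U)\big)_z\Big|\lesssim\big(h^{2p}+h^{p+1/2}\big)\|v\| . \tag{8.3}
$$
This bounds the first kind of term in (4.4).

For the second kind, factor $\Delta'=\delta_k\Delta''$ with $\Delta''$ of order $p$. Let $z^-$ be the neighbor preceding $z$ in direction $k$. One summation by parts gives
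$$
\sum_z\chi_z(\Delta'\bar v)_z(\Delta U)_z=\sum_z\chi_z\,(\Delta''\bar v)_z\,(\delta_k^T\Delta U)_z+\sum_z(\chi_{z^-}-\chi_z)\,(\Delta''\bar v)_z\,(\Delta U)_{z^-}.
$$
The first sum has the form estimated in (8.3). The second has $O(h^{1-d})$ terms, located where $\chi$ jumps. There $\Delta U=O(h^p)$, and by the choice of $K_0$ each $(\Delta''\bar v)_z$ is a fixed multiple of a difference occurring in $J$. After multiplication by $h^{d-1}$, the second sum is thus $O(h^p)|v|_J$.

Together with (8.2), this proves the first bound for $r_U$. The proof for $r_V^*$ is the same. ∎

### 8.2. The $L^2$ error estimate

**Theorem 8.2.** *Let $U$ be a smooth solution of (1.1), and let $u$ solve (6.2). If $\gamma>0$, then*
$$
\max_{0\le t\le t_*}\|e(t)\|+\Big(\int_0^{t_*}|e|_J^2\,dt\Big)^{1/2}\lesssim h^p . \tag{8.4}
$$
*If $\gamma=0$, then $\max_{0\le t\le t_*}\|e(t)\|\lesssim h^{p-1/2}$.*

*Proof.* Take $v=e$ in (7.2). By (6.3) and (8.1),
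$$
\frac12\frac d{dt}\|e\|_*^2+\gamma|e|_J^2\le Ch^p\big(\|e\|+|e|_J\big).
$$
For $\gamma>0$, Young's inequality absorbs $|e|_J$ into the left-hand side, and Gronwall's inequality gives (8.4). For $\gamma=0$, bound $|e|_J$ by (6.1) and apply Gronwall's inequality. ∎

With any $\gamma>0$, the global order thus exceeds the boundary order by one. This is the gain known for one-dimensional problems from Gustafsson [6]. Since $\gamma$ may be arbitrarily small, it is compatible with Theorem 6.2.

### 8.3. Error estimates for functionals

**Theorem 8.3.** *Let $\gamma>0$, and let $U$ be a smooth solution of (1.1). Let $\Psi$ be smooth, and assume that (7.1) has a smooth solution with $A_0V(t_*)=\Psi$. Then*
$$
\Big|\,(u(t_*),\Psi)_H-\int_\Omega U(t_*)\cdot\Psi\,dx\,\Big|\lesssim h^{2p}.
$$

*Proof.* Integrate (7.3) in time. By (8.1) and (8.4),
$$
|(e(t_*),\Psi)_H|\lesssim h^{2p}+h^p\int_0^{t_*}\big(\|e\|+|e|_J\big)\,dt\lesssim h^{2p}.
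$$
It remains to estimate the quadrature error for $f=U(t_*)\cdot\Psi$. Since $\beta=0$, the definitions of $\widehat w$, $\eta$ and $H$ give
$$
h^d\sum_{x\in G}H_{xx}f(x)=\int_\Omega\mathcal If\,dx+h^d\sum_{x\in\mathcal B}\eta_x\big((\mathcal Xf)_x-f(x)\big).
$$
Both $\mathcal I$ and $\mathcal X$ are local and reproduce $P_{2p}$. The right-hand side is therefore $\int_\Omega f\,dx+O(h^{2p+1})$, which completes the proof. ∎
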